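\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Equality in the Livingstone--Wagner theorem]
{Equality in the Livingstone--Wagner theorem for primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation group $G$ of degree $n\geq 2k+2$ has at least as many orbits on $(k+1)$-subsets as on $k$-subsets.

Using the classification of finite $2$-transitive permutation groups, we determine all cases of equality for primitive groups of degree $n\geq 2^{320}$, for all $k$ at once: either $G$ is $(k+1)$-homogeneous, or $k=4$ and $G=AGL(d,2)$. Up to finitely many groups, this solves the primitive case of a problem going back to Cameron. Moreover, we deduce from a theorem of Pouzet that Cameron's primality conjecture for the orbit algebra of an infinite group is true.
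\end{abstract}

\maketitle

\section{Introduction}

For a permutation group $G$ on $n$ points let $\sigma_k=\sigma_k(G)$ be the number of its orbits on $k$-subsets. Livingstone and Wagner~\cite{LW} proved in 1965 that $\sigma_k\leq\sigma_{k+1}$ whenever $k+1\leq n/2$. The question of when equality holds goes back to Cameron~\cite{Cam76}; see~\cite{CNS79} for $k=2$, and~\cite{Cam81,CT} for infinite groups. The closest earlier work is that of Bundy and Hart~\cite{BH}. They construct imprimitive families and list the known primitive examples that are not $(k+1)$-homogeneous. These are $AGL(d,2)$ with $k=4$, and some groups of degree at most $24$, such as $M_{24}$ with $k=6$. For a group with at least $8$ blocks of imprimitivity of size at least $8$, equality is excluded by the strict unimodality theorem of Pak and Panova~\cite{PP}. As far as we know, it has remained open whether there are further infinite families of primitive examples.

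In this article we show that there are none. The plan is taken from Huber's classification of flag-transitive Steiner quadruple systems~\cite{Hub}. There an orbit theorem, that of Block~\cite{Block}, forces the group to be $2$-transitive, and the $2$-transitive groups are then inspected one family at a time. Here equality in an orbit theorem forces the group to be $2$-homogeneous, and we inspect the same list. The one exceptional family consists of the automorphism groups of the affine quadruple systems, which also head Huber's list. As $k$ is unbounded in our problem, a further tool is needed. We prove that for a transitive group the values $j$ with $\sigma_j>\sigma_{j-1}$ are closed under addition in a polynomial range (Lemma~\ref{product}).

\smallskip

A group is \emph{$k$-homogeneous} if $\sigma_k=1$. We prove:

\begin{thm}\label{main}
Let $G$ be a primitive permutation group of degree $n\geq 2^{320}$, and let $1\leq k\leq n/2-1$. Then $\sigma_k(G)=\sigma_{k+1}(G)$ holds precisely in the following cases:
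\begin{enumerate}
\item[\emph{(1)}] $G$ contains the alternating group $A_n$;
\item[\emph{(2)}] $k\in\{1,2\}$ and $G$ is $(k+1)$-homogeneous;
\item[\emph{(3)}] $k=4$, $n=2^d$ and $G=AGL(d,2)$.
\end{enumerate}
\end{thm}

The bound on $n$ has not been optimized. We do not determine the finitely many examples of smaller degree.

\smallskip

Lemma~\ref{product} has an infinite counterpart. Let $X$ be an infinite set, $K$ a field of characteristic $0$, and $V_j$ the space of $K$-valued functions on the $j$-subsets of $X$. Then $A=\bigoplus_j V_j$ is a commutative algebra under
\[(fg)(S)=\sum_{T\subseteq S,\ |T|=a}f(T)\,g(S\setminus T)\qquad(f\in V_a,\ g\in V_b,\ |S|=a+b).\]
Let $e\in V_1$ be the constant function $1$, and let $A^G$ be the subalgebra of invariants of $G\leq Sym(X)$. For $G$ without finite orbits, Cameron conjectured that $A^G$ is an integral domain and, more strongly, that $e$ is prime in $A^G$ (cf.~\cite{Cam81,Cam97}). Pouzet~\cite{Pou} proved the first conjecture. We show that his main theorem also yields the second, which to our knowledge has not been observed.

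\begin{thm}\label{infinite}
If $G\leq Sym(X)$ has no finite orbits, then $A^G/eA^G$ is an integral domain.
\end{thm}

\section{Preliminaries}

In Sections 2 and 3 let $X=\{1,\dots,n\}$, $G\leq Sym(X)$ and $L=\log_2n$. Write $\mu(g)$ for the number of points moved by $g$. We call $j$ a \emph{jump} of $G$ if $1\leq j\leq n/2$ and $\sigma_j>\sigma_{j-1}$.

Give $\mathbb{R}[x_1,\dots,x_n]$ the inner product in which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha_1!\cdots\alpha_n!$. Multiplication by $x_i$ is then adjoint to $\partial_i=\partial/\partial x_i$. Homogeneous polynomials $P,Q$ of degrees $a,b$ satisfy
\begin{equation}\label{bombieri}
\|P\|^2\|Q\|^2\;\leq\;\|PQ\|^2\;\leq\;\binom{a+b}{a}\|P\|^2\|Q\|^2 .
\end{equation}
The left inequality is Bombieri's~\cite{BBEM}. The right one holds because symmetrizing a tensor does not increase its norm.

Identify the real functions on $j$-subsets with the space $M_j$ of multilinear homogeneous polynomials of degree $j$. Put $D=\sum_i\partial_i$ and $H_j=\{f\in M_j: Df=0\}$. The adjoint $U:M_{j-1}\to M_j$ of $D$ is given by $(Ug)(S)=\sum_{i\in S}g(S\setminus\{i\})$. The following is well known (cf.~\cite{Stan}).

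\begin{lem}\label{harmonic}
Let $1\leq j\leq n/2$. Then $\|Ug\|^2\geq(n-2j+2)\|g\|^2$ for $g\in M_{j-1}$, and $M_j$ is the orthogonal sum of $H_j$ and $UM_{j-1}$. The $G$-invariant elements of $H_j$ form a space of dimension $\sigma_j-\sigma_{j-1}$. In particular, a jump of an overgroup of $G$ is a jump of $G$.
\end{lem}

\begin{proof}
On $M_{j-1}$ the operator $DU-UD$ is multiplication by $n-2j+2$. Hence $\|Ug\|^2=\|Dg\|^2+(n-2j+2)\|g\|^2$, and $U$ is injective. As $U$ and $D$ are adjoint and commute with $G$, the rest follows.
\end{proof}

A \emph{$j$-frame} $\Phi$ is a set of $j$ ordered pairs $(a_i,b_i)$ involving $2j$ distinct points. A \emph{transversal} of $\Phi$ contains one point of each pair, and its \emph{sign} is $-1$ to the number of points $b_i$ in it. For a function $f$ on $j$-subsets let $\Delta f(\Phi)$ be the signed sum of $f$ over all transversals. Thus
\[\Delta f(\Phi)=\langle f,p_\Phi\rangle,\qquad\text{where}\quad p_\Phi=\prod_i(x_{a_i}-x_{b_i})\in H_j .\]
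These are the polytabloids of shape $(n-j,j)$, and they span $H_j$ (cf.~\cite{James}).

\begin{lem}\label{test}
Let $\F$ be a non-empty $G$-invariant family of $j$-subsets. Then $j$ is a jump of $G$ under either of the following conditions:
\begin{enumerate}
\item[\emph{(a)}] some $j$-frame has exactly one transversal in $\F$;
\item[\emph{(b)}] $j\leq9$, $n\geq50$, and every $(j-1)$-subset lies in at most $\Lambda$ members of $\F$, where $\Lambda\leq n/400$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The characteristic function of $\F$ is invariant and is not orthogonal to $p_\Phi$. So its projection to $H_j$ is a non-zero invariant.

(b) Take $S=\{a_1,\dots,a_j\}\in\F$ and choose new points $b_1,\dots,b_j$ in turn. We require that $\F$ contains no set consisting of $b_i$, one of $a_u,b_u$ for each $u<i$, and $a_u$ for each $u>i$. This forbids at most $2^{i-1}\Lambda$ choices of $b_i$, and $2j+2^{j-1}\Lambda\leq n$. Then $S$ is the only transversal in $\F$, and (a) applies.
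\end{proof}

The next lemma is the main tool. Multiplying invariants is Cameron's idea~\cite{Cam81}. That variables of small influence rarely collide in a product is familiar from the invariance principle of~\cite{MOO}.

\begin{lem}\label{product}
Let $G$ be transitive, let $d_1,\dots,d_r\leq d$ be jumps of $G$, not necessarily distinct, and put $j=d_1+\dots+d_r$. If $j^{2d+2}\leq n$, then $j$ is a jump of $G$.
\end{lem}

\begin{proof}
By transitivity $d_s\geq2$ for all $s$, so $n\geq4j$. Choose non-zero invariants $h_s\in H_{d_s}$ and put $P=h_1\cdots h_r$. Then $P$ is invariant and $DP=0$. Since $\sum_i\|\partial_ih_s\|^2=d_s\|h_s\|^2$, transitivity gives
\[\|\partial_ih_s\|^2=d_s\|h_s\|^2/n\qquad\text{for every }i.\]
As each $h_s$ is multilinear,
\[\partial_i^2P=\sum_{s\neq t}(\partial_ih_s)(\partial_ih_t)\,Q_{st},\qquad Q_{st}=\prod_{u\neq s,t}h_u .\]
Apply the right half of \eqref{bombieri} twice, and then the left half twice. This yields
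\[\|(\partial_ih_s)(\partial_ih_t)Q_{st}\|\leq j^{d-1}\frac{\sqrt{d_sd_t}}{n}\,\|h_s\|\,\|h_t\|\,\|Q_{st}\|\leq j^{d-1}\frac{d_sd_t}{n}\,\|P\| .\]
Hence $\|\partial_i^2P\|\leq j^{d+1}\|P\|/n$, and therefore $\sum_i\|\partial_i^2P\|^2\leq\|P\|^2$.

Write $P=\sum_\alpha c_\alpha x^\alpha=F+E$, where $F$ is the multilinear part of $P$. Then
\[\sum_i\|\partial_i^2P\|^2=\sum_\alpha c_\alpha^2\|x^\alpha\|^2\sum_i\alpha_i(\alpha_i-1)\geq2\|E\|^2 .\]
As $\|P\|^2=\|F\|^2+\|E\|^2$, we obtain $\|E\|\leq\|F\|$. In particular $F\neq0$.

Now $DF=-DE$, and $DF$ is multilinear. For a $(j-1)$-subset $T$ and $i\in T$ let $c_{T,i}$ be the coefficient of $x_i\prod_{u\in T}x_u$ in $E$; this monomial has squared norm $2$. The coefficient of $\prod_{u\in T}x_u$ in $DE$ is $2\sum_{i\in T}c_{T,i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\|DF\|^2\leq4(j-1)\sum_{T,i}c_{T,i}^2\leq2(j-1)\|E\|^2\leq2(j-1)\|F\|^2 .
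\end{equation}
Suppose $j$ is not a jump. Then the invariant $F$ projects to $0$ in $H_j$, so $F=Ug$ with $g\in M_{j-1}$. We have $\|F\|^2=\langle g,DF\rangle\leq\|g\|\,\|DF\|$, and $\|F\|^2\geq(n-2j+2)\|g\|^2$ by Lemma~\ref{harmonic}. Thus $\|DF\|^2\geq(n-2j+2)\|F\|^2$. This contradicts \eqref{small}, since $n\geq4j$.
\end{proof}

For large $k$ we count invariant subsets, in the manner of~\cite{CNS84}.

\begin{lem}\label{count}
Let $1\leq k\leq n/2-1$. Then $k+1$ is a jump of $G$ provided that
\[\sum_{1\neq g\in G}\exp\Bigl(-\frac{k\,\mu(g)}{3n}\Bigr)<\frac1{n(n+1)} .\]
\end{lem}

\begin{proof}
Form a random subset by taking each point independently with probability $p=k/n$. Its most likely size is $k$, which therefore has probability at least $1/(n+1)$. For $g\neq1$ there are at least $\mu(g)/3$ disjoint pairs $\{x,x^g\}$ with $x\neq x^g$, and a $g$-invariant set splits none of them. Each pair is split with probability $2p(1-p)\geq p$. So the proportion of $k$-subsets fixed by $g$ is at most $(n+1)\exp(-p\mu(g)/3)$. The orbit-counting lemma now gives
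\[|G|\,\sigma_k<\binom nk\Bigl(1+\frac1n\Bigr)\leq\binom n{k+1}\leq|G|\,\sigma_{k+1}.\qedhere\]
\end{proof}

We need two consequences of the classification of finite simple groups. The first combines results of Mar\'oti~\cite{Mar} and of Liebeck and Saxl~\cite{LS}. If $G$ is primitive of degree $n>24$, then one of the following holds:

\begin{enumerate}
\item[(I)] $A_m^l\leq G\leq S_m\wr S_l$, acting on the $l$-tuples of $s$-subsets of an $m$-set, where $1\leq s\leq m/2$ and $n=\binom ms^l$;
\item[(II)] $|G|\leq n^{1+L}$, and $\mu(g)\geq n/3$ for all $1\neq g\in G$.
\end{enumerate}

The second is the list of $2$-homogeneous groups (cf.~\cite{Kan69,Kan85}). For $n>276$ it can be arranged as follows.

\smallskip
{\bf (A) Affine type:} $X$ is a vector space, $G$ contains its translations, and
\begin{enumerate}
\item[(1)] $G\leq A\Gamma L(d,q)$ with $n=q^d$ and $q\geq3$, or
\item[(2)] $n=2^d$ and $G=AGL(d,2)$, or
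\item[(3)] $n=2^{2d}$ and $G_0=Sp(2d,2)$.
\end{enumerate}

{\bf (B) Semisimple type:} $G$ is almost simple, and its socle is
\begin{enumerate}
\item[(1)] $A_n$, or
\item[(2)] $PSL(d,q)$ with $d\geq3$ and $n=(q^d-1)/(q-1)$, or
\item[(3)] $PSL(2,q)$, $Sz(q)$, $PSU(3,q)$ or ${}^2G_2(q)$, with $n=q+1$, $q^2+1$, $q^3+1$ or $q^3+1$ respectively, or
\item[(4)] $Sp(2d,2)$ with $n=2^{2d-1}\pm2^{d-1}$.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}

Equality is clear in cases (1) and (2) of the theorem. In case (3), a $4$-subset is either a plane or affinely independent, and a $5$-subset is either a plane with one further point or affinely independent. Each of these four types is an orbit, so $\sigma_4=\sigma_5=2$.

For the converse, let $G$ be primitive of degree $n$ with $L\geq320$, and suppose that $G$ does not contain $A_n$. Put $j=k+1$, so that $2\leq j\leq n/2$. We have to show that $j$ is a jump unless (2) or (3) holds.

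\subsection{Groups of type (I)}

Here $ls\geq2$, and we show that every $j$ is a jump. By Lemma~\ref{harmonic} we may take $G=S_m\wr S_l$. Note that $m^l\leq n$, and that $ls\leq L$ because $\binom ms\geq2^s$.

First let $k\geq6mL^2$. For $1\neq g=(g_1,\dots,g_l)\pi$ put $t(g)=m$ if $\pi\neq1$. If $\pi=1$, let $t(g)$ be the largest number of points moved by one of the $g_i$. We claim that
\[\mu(g)\geq t(g)\,n/(2m).\]
If $\pi\neq1$, one coordinate of a fixed tuple is determined by another, so $\mu(g)\geq n/2$. If $\pi=1$, choose $g_i$ moving $t(g)$ points, a random $s$-subset $S$, and a random $z\in S$. Then $z^{g_i}\notin S$ with probability $\frac{t(g)}m\cdot\frac{m-s}{m-1}\geq\frac{t(g)}{2m}$, and the claim follows.

At most $l!\,m^{tl}\leq n^{L+t}$ elements have $t(g)=t$. So the sum in Lemma~\ref{count} is at most $\sum_{t\geq2}n^{L+t-Lt}\leq2n^{2-L}$, and $j$ is a jump.

Now let $k<6mL^2$, so that $j\leq7mL^2$. Join two tuples if they differ in exactly one coordinate and the two $s$-subsets there share $s-1$ points. This defines a connected $G$-invariant graph of valency $r=ls(m-s)\leq mL$. Let $\F$ be the family of $j$-sets inducing a connected subgraph. It suffices to find disjoint $j$-sets $S\in\F$ and $S'\notin\F$ with no edge between them. For then $S$ is the only transversal in $\F$ of any frame matching $S$ with $S'$, and Lemma~\ref{test}(a) applies.

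If $ls\geq3$, then $n\geq(m/3)^3$, whence
\[(j+1)(r+2)\leq24m^2L^3\leq216\,n^{2/3}L^3<n.\]
Take any $S\in\F$ and a vertex $z$ at distance at least $2$ from $S$. Let $S'$ consist of $z$ and $j-1$ vertices at distance at least $2$ from $S\cup\{z\}$.

If $ls=2$, the graph is the line graph of $K_m$ or $K_{m,m}$. Here $m\geq\sqrt n$, so $j\leq m^2/100$. Put $u=\lfloor m/3\rfloor$ and choose three disjoint copies of $K_u$, respectively $K_{u,u}$. Let $S$ be a connected set of $j$ edges in the first copy. Let $S'$ consist of $j-1$ edges of the second copy and one edge of the third.

\subsection{Reduction to $2$-homogeneous groups}

From now on $G$ is of type (II). If $k\geq7L^2$, the sum in Lemma~\ref{count} is at most $n^{1+L}\exp(-7L^2/9)<n^{-3}$, so $j$ is a jump. We may therefore assume that
\[j\leq7L^2+1\leq2^{L/16}=n^{1/16},\]
where the second inequality uses $L\geq320$. Lemma~\ref{product} with $d=7$ now shows:
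\begin{equation}\label{sum}
\text{if $j$ is a sum of jumps of size at most $7$, then $j$ is a jump.}
\end{equation}

The case $k=2$ belongs to~\cite{Cam76,CNS79}. We include a short proof of what we need.

\begin{lem}\label{two}
If $G$ is not $2$-homogeneous, then $2$ and $3$ are jumps.
\end{lem}

\begin{proof}
Clearly $2$ is a jump. Take a shortest orbit on $2$-subsets as the edge set of a graph $\Gamma$, of valency $r\leq(n-1)/2$. By primitivity, $\Gamma$ and its complement are connected. Every such graph contains an induced path on four vertices~\cite{Sei}, say $a_2,b_1,b_2,a_3$.

We claim that some further vertex $a_1$ is adjacent to neither $a_2$ nor $a_3$. Otherwise $2r+2\geq n$, so $G$ has just two orbits on $2$-subsets. Then no edge of the complement of $\Gamma$ lies in a triangle. A triangle-free graph of minimum degree greater than $2n/5$ is bipartite~\cite{AES}, and this contradicts primitivity.

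The vertex $a_1$ has a neighbour $b_3\notin\{b_1,b_2\}$. This is clear for $r\geq3$, and for $r=2$ the vertices $b_1,b_2$ have no neighbours outside the path. The pairs $(a_i,b_i)$ form a frame, and $\{a_1,a_2,a_3\}$ is an independent set. Every other transversal contains one of the edges $b_1a_2$, $b_2a_3$, $b_3a_1$, $b_1b_2$. Now apply Lemma~\ref{test}(a) to the family of independent triples.
\end{proof}

By \eqref{sum} and Lemma~\ref{two}, we may assume that $G$ is $2$-homogeneous. If $k\leq2$, equality then means that $G$ is $(k+1)$-homogeneous, which is case (2) of the theorem. So let $j\geq4$. By \eqref{sum}, a group is ruled out once we know that $3,4,5$ are jumps, or that $4,5,6,7$ are jumps. In each application of Lemma~\ref{test}(b) below, the stated $\Lambda$ is at most $n/400$.

\subsection{Affine case}\

\emph{Case} (1): $G\leq A\Gamma L(d,q)$, $q\geq3$.

Let $i\in\{3,4,5\}$. As $q\geq3$, there are non-zero $c_1,\dots,c_i\in GF(q)$ with sum $0$. Let $\F$ consist of the $i$-subsets which, for some ordering $y_1,\dots,y_i$ and some field automorphism $\theta$, satisfy
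\[c_1^\theta y_1+\dots+c_i^\theta y_i=0.\]
This family is $G$-invariant. It is non-empty, because for $\theta=1$ the equation has $n^{i-1}$ solutions, of which at most $10n^{i-2}$ have a repeated entry. Lemma~\ref{test}(b) applies with $\Lambda=120L$. Hence $3,4,5$ are jumps.

\smallskip
\emph{Case} (2): $G=AGL(d,2)$.

Let $\F$ consist of the $i$-subsets in which each point lies in the affine span of the others. This family is non-empty for $i=4,6,7,9$. For $i=4$ take a plane. For $i=6,7$ take $i$ points of a $3$-dimensional affine subspace. For $i=9$ add to such a $6$-set a plane that meets it in exactly one point. Lemma~\ref{test}(b) applies with $\Lambda=2^7$, so $4,6,7,9$ are jumps. Every $j\geq4$ other than $5$ and $9$ is a sum of terms $4,6,7$. By \eqref{sum} only $j=5$ remains, and this is case (3) of the theorem.

\smallskip
\emph{Case} (3): $G_0=Sp(2d,2)$.

Let $W=V(2d,2)$ carry the symplectic form $B$, and let $Q$ be a quadratic form polarizing to $B$. With a view to the semisimple case we use only two properties: $X$ is a subset of $W$ containing all zeros of $Q$, and $G$ acts by affine maps whose linear parts preserve $B$.

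As $d\geq4$, there is a totally singular $3$-space $\langle a,b,c\rangle$, and a singular vector $c'$ with $B(a,c')=1$. The value $B(x+y,x+z)$ is an invariant of the triple $\{x,y,z\}$. It distinguishes $\{0,a,b\}$ from $\{0,a,c'\}$, so $3$ is a jump. The planes contained in $X$ include $\Pi=\{0,a,b,a+b\}$. They show that $4$ is a jump, by Lemma~\ref{test}(b) with $\Lambda=1$.

Let $\F$ consist of the $5$-subsets of $X$ that contain a plane and whose differences span a totally isotropic subspace. Put $(a_1,b_1)=(c,c')$ and $\Pi=\{a_2,\dots,a_5\}$. Choose $b_2,\dots,b_5\in X$ in turn, each outside the affine span of all points chosen before it. A plane inside a transversal contains none of $b_2,\dots,b_5$, since the last of these in it would be the sum of three earlier points. So that plane is $\Pi$, and the transversal is $\Pi\cup\{c\}$ or $\Pi\cup\{c'\}$. Only the first of these lies in $\F$. By Lemma~\ref{test}(a), $5$ is a jump.

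\subsection{Semisimple case}

Case (1) is excluded by assumption.

\smallskip
\emph{Case} (2): socle $PSL(d,q)$, $d\geq3$.

Here $G$ is a group of collineations of $PG(d-1,q)$. Let $i\in\{3,4,5\}$. If $q\geq4$, apply Lemma~\ref{test}(b) to the collinear $i$-subsets, with $\Lambda=q\leq\sqrt n$. If $q\leq3$, then $d\geq4$, so there are minimal dependent sets of $i$ points. Apply Lemma~\ref{test}(b) to these, with $\Lambda=40$. In both cases $3,4,5$ are jumps.

\smallskip
\emph{Case} (3): socle $PSL(2,q)$, $Sz(q)$, $PSU(3,q)$ or ${}^2G_2(q)$, where $q=p^f$ with $p$ prime.

For $PSL(2,q)$ the pointwise stabilizer in $G$ of three points has order at most $f$. In the other three families, even the stabilizer of two points has order at most $(q-1)f$, $2(q^2-1)f$ and $(q-1)f$ respectively. So the pointwise stabilizer of any three points has order at most $n^{3/4}$.

Let $4\leq i\leq7$, and let $\F$ be the orbit of an arbitrary $i$-subset $S$. If $S^g$ contains three given points, then $g$ maps some ordered triple from $S$ onto them. At most $i^3n^{3/4}$ elements $g$ do so. Lemma~\ref{test}(b) applies with $\Lambda=343n^{3/4}$, and $4,5,6,7$ are jumps.

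\smallskip
\emph{Case} (4): socle $Sp(2d,2)$.

Here $G=Sp(2d,2)$, and $X$ is the set of quadratic forms of one type that polarize to $B$. Fix $Q\in X$. The forms polarizing to $B$ are the forms $Q+B(w,\cdot)$ with $w\in W$, and such a form lies in $X$ exactly when $Q(w)=0$. In the coordinate $w$, the group $G$ acts by affine maps with symplectic linear parts. The argument of affine case (3) thus shows that $3,4,5$ are jumps.

\smallskip
This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{infinite}}

Now $X$ is infinite. We use two known results.

\begin{itemize}
\item (Pouzet~\cite{Pou}) Let $f$ and $g$ be non-zero $K$-valued functions on the $a$-subsets and on the $b$-subsets of an infinite set, where $a,b\geq1$. If $fg=0$, then some finite set meets every subset on which $f$ or $g$ is non-zero.
\item (Neumann~\cite{Neu}) If $G$ has no finite orbits and $Y,Z\subseteq X$ are finite, then some image of $Y$ under $G$ is disjoint from $Z$.
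\end{itemize}

Define $\Delta f$ on frames as in Section 2. For $f\in V_a$, $g\in V_b$ and an $(a+b)$-frame $\Phi$, expanding the definitions gives
\begin{equation}\label{leibniz}
\Delta(fg)(\Phi)=\sum_{\Psi\subseteq\Phi,\ |\Psi|=a}\Delta f(\Psi)\,\Delta g(\Phi\setminus\Psi).
\end{equation}
As $\Delta e=0$, it follows that $\Delta$ vanishes on $eA$.

Conversely, let $f\in V_a$ be $G$-invariant with $a\geq1$ and $\Delta f=0$. Let $Y\subseteq X$ be finite with $|Y|\geq2a$. The $p_\Phi$ span $H_a$, so by Lemma~\ref{harmonic} there is a unique function $h_Y$ with $f=Uh_Y=eh_Y$ on $Y$. (This is a statement of linear algebra over $\mathbb{Q}$, and so holds over $K$.) By uniqueness the $h_Y$ fit together to a $G$-invariant function $h$ on $X$. Thus $f\in eA^G$.

The ideal $eA^G$ is proper and homogeneous. It therefore suffices to show that $fg\notin eA^G$ whenever $f,g\in A^G$ are homogeneous of positive degree and lie outside $eA^G$. By the last paragraph there are frames $\Phi,\Psi$ with $\Delta f(\Phi)\neq0$ and $\Delta g(\Psi)\neq0$. By Neumann's lemma we can choose infinitely many images of $\Phi$ and infinitely many images of $\Psi$ under $G$, no two of which share a point. Let $\Omega$ be the set of all ordered pairs occurring in these images.

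Every finite subset of $\Omega$ is a frame, so $\Delta f$ and $\Delta g$ are functions on subsets of $\Omega$. Each is non-zero on infinitely many pairwise disjoint subsets. By Pouzet's theorem their product, formed on $\Omega$, is non-zero. By \eqref{leibniz} this product is a restriction of $\Delta(fg)$. Hence $fg\notin eA^G$, as required. \qed

\end{document}
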